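\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\textup{d}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\step}[1]{\medskip\noindent{\mathversion{bold}\textbf{#1}}\par\smallskip}
\numberwithin{equation}{section}

\title[Cell Aggregation due to a Non-diffusing Signal]{Global Existence and Blow-up in Models of Cell Aggregation due to a Non-diffusing Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the Othmer--Stevens model $\partial_t u=\Delta u-\chi\,\mathrm{div}(u\nabla\log w)$, $\partial_t w=uw^\lambda$, with $\chi>0$ and $\lambda\le1$, in which cells follow an immobile signal that they deposit themselves. Formal asymptotics of Stevens and Vel\'azquez place the onset of finite-time blow-up at $\chi_c=(1+2/d)(1-\lambda)$. We prove that this threshold is exact in every dimension $d$. For $\chi\le\chi_c$, all classical solutions in a smooth bounded domain are global, whatever the size or symmetry of the data. For every $\chi>\chi_c$, radial solutions in a ball blow up in finite time, even if the cell mass is arbitrarily small. For $1-\lambda<\chi\le\chi_c$, the same data lead to a Dirac mass in infinite time, and we determine the growth rate of the signal.
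\end{abstract}

\section{Introduction}

Many cells steer by cues that are bound to their surroundings. Tumor cells respond to the extracellular matrix (ECM), and myxobacteria glide along the slime trails left by other cells. Such a cue does not diffuse, so it records where the population has been. When the cells produce the cue, the record reinforces itself, and one asks whether random motion can keep the population from collapsing to a point.

Othmer and Stevens \cite{OS} derived continuum models of this process from reinforced random walks and observed aggregation and blow-up numerically. Their logarithmic sensitivity leads to system \eqref{model} below, which has a sensitivity $\chi$ and a production exponent $\lambda$. Levine and Sleeman \cite{LS} found explicit one-dimensional solutions that blow up for $\chi=\lambda=1$. Further results on global existence and blow-up are due to Yang et al.~\cite{YCL}, Kang et al.~\cite{KSV}, and Ahn and Kang \cite{AK}. Stevens and Vel\'azquez drew attention to the open questions for such systems in \cite{SV1}. Their formal analysis \cite{SV2} predicts that finite-time blow-up in dimension $d$ sets in above
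\[
\chi_c=\Big(1+\frac2d\Big)(1-\lambda).
\]

The present work proves this prediction. Solutions are global for all data if $\chi\le\chi_c$ (Theorem~\ref{thm:global}), and blow-up occurs for every $\chi>\chi_c$ (Theorem~\ref{thm:blowup}). We also construct solutions that aggregate in infinite time (Theorem~\ref{thm:agg}). To the best of our knowledge, global existence for arbitrary data was known only for $\chi\le1-\lambda$, and blow-up in the full range $\chi>\chi_c$ had not been proved for $d\ge2$.

Our starting point is the treatment of the ECM by Fritz, Lima, Nikoli\'c, Oden, and Wohlmuth \cite{FLNOW}. They write the non-diffusing field as a function of the time integral of a diffusing one. They then differentiate this formula in space, which bounds the gradient of the first field by the accumulated gradient of the second. In their model the field is degraded and therefore bounded. Here it is produced, and its boundedness is the open question. We differentiate the corresponding formula and use the cell equation to turn the accumulated derivatives into exact time derivatives plus terms of one sign. Two derivatives give a pointwise monotone quantity, which yields global existence. One derivative, in the radial case, shows that a peak of the signal hardly flattens as it grows, which yields blow-up.

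Section~\ref{sec:model} introduces the model and its integral form. Section~\ref{sec:aux} collects notation, assumptions, and a comparison with earlier work. Global existence is proved in Section~\ref{sec:global}, and blow-up and aggregation in Section~\ref{sec:blowup}. Section~\ref{sec:end} closes with some comments. The local theory is given in the Appendix.

\section{Models of Aggregation with a Non-diffusing Signal}\label{sec:model}

Let $u\ge0$ be the density of cells in a region $\Omega\subset\mathbb R^d$, and let $w>0$ be the density of the signal. The cell flux consists of diffusion and of a drift along the relative gradient of $w$. The signal is deposited at a rate that may depend on the amount already present. This gives
\begin{equation}\label{model}
\begin{aligned}
\partial_t u&=\Delta u-\chi\,\mathrm{div}\Big(u\frac{\nabla w}{w}\Big),\qquad \partial_t w=uw^\lambda &&\text{in }\Omega\times(0,T),\\
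0&=\partial_n u-\chi u\frac{\partial_n w}{w}&&\text{on }\partial\Omega\times(0,T),
\end{aligned}
\end{equation}
with initial data $(u_0,w_0)$. The mass $M=\int_\Omega u\,\dd x$ is conserved. We put $z=w^{1-\lambda}/(1-\lambda)$ if $\lambda<1$, and $z=\log w$ if $\lambda=1$. Then $\partial_tz=u$, and hence
\begin{equation}\label{mass}
\int_\Omega z(t)\,\dd x=\int_\Omega z_0\,\dd x+Mt.
\end{equation}

Next, we eliminate the signal. Let
\[
\kappa=\chi+\lambda-1,\qquad a=uw^{-\chi},\qquad
y=\begin{cases}w^{-\kappa}/\kappa,&\kappa\ne0,\\-\log w,&\kappa=0.\end{cases}
\]
The cell flux equals $-w^\chi\nabla a$, and $\partial_ty=-a$. Therefore, \eqref{model} is equivalent to the integro-differential problem
\begin{align}
\partial_ta&=\Delta a-g(y)\big(\nabla y\cdot\nabla a+a^2\big),\qquad \partial_na|_{\partial\Omega}=0,\label{eq:a}\\
y(x,t)&=y_0(x)-\int_0^ta(x,s)\,\dd s.\label{eq:y}
\end{align}
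Here $g(y)=\chi w^\kappa>0$, and $g'(y)=-\chi\kappa w^{2\kappa}$.

If $\kappa>0$, then $g(y)=k/y$ with $k=\chi/\kappa\ge1$, and blow-up of $w$ means that $y$ reaches zero. For $\lambda<1$, the function $z$ is a multiple of $y^{1-k}$, and
\begin{equation}\label{threshold}
\chi>\chi_c\quad\Longleftrightarrow\quad 2(k-1)<d.
\end{equation}
So $\chi>\chi_c$ holds exactly when a quadratic zero of $y$ corresponds to an integrable $z$.

\section{Notation and auxiliary results}\label{sec:aux}

Norms of functions on $\Omega$ are written as $|\cdot|_{L^p}$, $|\cdot|_{W^{2,p}}$, and $|\cdot|_{C^j}$. The letters $c$ and $C$ denote positive constants that may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$. Radial functions are identified with functions of $r=|x|$.

\subsection{Helpful estimates}
We use the following standard facts; see \cite{LSU,Lieberman,QS}. The Neumann heat semigroup preserves order and constants, and it satisfies
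\begin{equation}\label{heat}
|e^{s\Delta}f|_{L^\infty}\le C(1+s^{-d/2})|f|_{L^1},\qquad
|e^{s\Delta}f|_{C^1}\le C(1+s^{-1/2})|f|_{L^\infty}.
\end{equation}
If $1<p<\infty$, $f\in C^2(\overline\Omega)$, and $\partial_nf=0$, then
\begin{equation}\label{elliptic}
|f|_{W^{2,p}}\le C\big(|\Delta f|_{L^p}+|f|_{L^p}\big),\qquad
|\nabla f|_{L^{2p}}^2\le C|f|_{L^\infty}|f|_{W^{2,p}}.
\end{equation}
Let $v\ge0$ solve $\partial_tv-\Delta v=b\cdot\nabla v+b_0v$ in $Q=B_\ell(x)\times(t-\ell^2,t]$, where $\ell|b|+\ell^2|b_0|\le N$. Then, with $C=C(d,N)$,
\begin{equation}\label{local}
\ell|\nabla v(x,t)|\le C\sup_Qv,\qquad v(x,t)\le C\ell^{-d-2}\int_Qv.
\end{equation}
If $t<\ell^2$ and $Q$ is cut off at time zero, the first estimate holds after $C(1+\ell^2)|v(0)|_{C^2}$ is added to its right-hand side.

\subsection{General assumptions}
The first three assumptions are in force everywhere. The fourth is used only in Section~\ref{sec:blowup}.
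\begin{itemize}
\item[\textbf{(A1)}] $\Omega\subset\mathbb R^d$, $d\ge1$, is a bounded domain with smooth boundary.
\item[\textbf{(A2)}] $\chi>0$ and $\lambda\le1$.
\item[\textbf{(A3)}] $u_0,w_0\in C^\infty(\overline\Omega)$ satisfy $u_0\ge0$, $u_0\not\equiv0$, $w_0>0$, and $\partial_nu_0=\partial_nw_0=0$.
\item[\textbf{(A4)}] $\Omega=B_R(0)$, the data are radial, $w_0(x)<w_0(0)$ for $x\ne0$, and $\Delta w_0(0)<0$.
\end{itemize}

\subsection{Comparison to other taxis models}
The closest rigorous work is \cite{KSV}. It treats $d=\chi=1$ and describes the formation of Dirac masses for suitably prepared data; there the threshold reads $\lambda=2/3$. For $d=1$, our Theorems~\ref{thm:blowup} and~\ref{thm:agg} overlap with those results. The paper \cite{AK} provides a local theory and conditions on the parameters and data for global existence or blow-up. The value of $\chi_c$ and the picture of a slowly varying peak behind Section~\ref{sec:blowup} are due to \cite{KSV,SV2}.

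The substitution $a=uw^{-\chi}$ is classical for non-diffusing signals; see \cite{YCL,FT,CPZ}. One-sided bounds for the Laplacian of a degraded ECM, obtained by integrating the equation of the enzyme in time, are known from chemotaxis--haptotaxis systems; see, e.g., \cite{Tao}. Lemma~\ref{lem:E} applies that idea to a case in which the time-integrated equation itself contains the taxis term. The recent results on global regularity under signal consumption \cite{SWY} and on a critical mass for chemotaxis--haptotaxis \cite{MX} involve a diffusing signal and do not cover \eqref{model}.

\section{Analysis of global solutions}\label{sec:global}

\begin{definition}[Classical solution]
A classical solution on $[0,T)$ is a pair $u\in C^{2,1}(\overline\Omega\times[0,T))$, $w\in C^1([0,T);C^2(\overline\Omega))$ with $w>0$ that satisfies \eqref{model} and attains the initial data.
\end{definition}

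By Theorem~\ref{thm:local} in the Appendix, there is a unique maximal classical solution, defined on $[0,\Tm)$. It satisfies
\begin{equation}\label{basic}
0<a\le|a_0|_{L^\infty}\quad\text{for }t>0,\qquad \partial_ny=\partial_nz=0,
\end{equation}
and $\Tm<\infty$ is possible only if $|w(t)|_{L^\infty}\to\infty$ as $t\to\Tm$.

\subsection{Existence of global solutions}

\begin{theorem}[Global existence]\label{thm:global}
Let \textup{(A1)--(A3)} hold and let $\chi\le\chi_c$. Then $\Tm=\infty$. If $1-\lambda<\chi<\chi_c$, then in addition
\begin{equation}\label{growth}
|w(t)|_{L^\infty}\le C(1+t)^{\frac{2}{2(1-\lambda)-d\kappa}}\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

\subsection{A monotone quantity}

\begin{lemma}\label{lem:E}
For a classical solution, the function $E=a+\Delta y-\frac12g(y)|\nabla y|^2$ satisfies
\begin{equation}\label{eq:E}
\partial_tE=-g(y)a^2+\tfrac12g'(y)\,a\,|\nabla y|^2.
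\end{equation}
In particular, $E$ is non-increasing in time at every point if $\kappa\ge0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:y} gives $\partial_t\nabla y=-\nabla a$ and $\partial_t\Delta y=-\Delta a$. Hence
\[
\partial_tE=\partial_ta-\Delta a+g(y)\nabla y\cdot\nabla a+\tfrac12g'(y)\,a\,|\nabla y|^2,
\]
and \eqref{eq:a} yields \eqref{eq:E}.
\end{proof}

\subsection{Bounds for the signal}
We now prove Theorem~\ref{thm:global}. If $\kappa\le0$, then \eqref{eq:y} and \eqref{basic} bound $w$ on bounded time intervals, so $\Tm=\infty$. Let $\kappa>0$. Since $0<\chi\le\chi_c$, we have $\lambda<1$, and $\theta:=\chi/(1-\lambda)$ lies in $(1,1+2/d]$.

\step{Estimates for $\Delta z$.}
From $\nabla y=-w^{-\chi}\nabla z$ and $\nabla z=w^{-\lambda}\nabla w$, we compute
\[
w^\chi E=u-\Delta z+\frac\chi2\,w^{-1-\lambda}|\nabla w|^2.
\]
Lemma~\ref{lem:E} gives $E\le|E(0)|_{L^\infty}$, and $w^\chi$ is a multiple of $z^\theta$. Thus there is $K>0$, independent of time, such that
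\begin{equation}\label{sub}
-\Delta z\le Kz^\theta\qquad\text{in }\Omega\times[0,\Tm).
\end{equation}

\step{Estimates for $z$.}
Fix $t<\Tm$ and let $Z=|z(t)|_{L^\infty}\ge\min z_0>0$. For $s>0$ and $L\ge0$, it follows from \eqref{sub} and \eqref{heat} that
\[
z(t)=e^{s\Delta}z(t)-\int_0^se^{\tau\Delta}\Delta z(t)\,\dd\tau
\le L+C(1+s^{-d/2})\,|(z(t)-L)_+|_{L^1}+sKZ^\theta.
\]
We choose $s=Z^{1-\theta}/(2K)$ and obtain
\begin{equation}\label{Z}
Z\le2L+C_*Z^\gamma\,|(z(t)-L)_+|_{L^1},\qquad\gamma=\tfrac d2(\theta-1)\le1,
\end{equation}
where $C_*$ depends on neither $t$ nor $L$.

If $\gamma<1$, we take $L=0$. Then \eqref{mass} gives $Z^{1-\gamma}\le C(1+t)$. This proves $\Tm=\infty$, and it proves \eqref{growth} because $(1-\lambda)(1-\gamma)=1-\lambda-d\kappa/2$.

Let $\gamma=1$ and suppose that $\Tm<\infty$. As $t\to\Tm$, the functions $z(t)$ increase to a limit $z^*$, which is integrable by \eqref{mass} and monotone convergence. We fix $L$ so large that $C_*|(z^*-L)_+|_{L^1}\le\frac12$. Then \eqref{Z} gives $Z\le4L$ for all $t<\Tm$, which contradicts the blow-up criterion. \qed

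\section{Analysis of blow-up and aggregation}\label{sec:blowup}

\subsection{Existence of concentrating solutions}

\begin{theorem}[Finite-time blow-up]\label{thm:blowup}
Let \textup{(A1)--(A4)} hold and let $\chi>\chi_c$. There is $\eps_0=\eps_0(d,R,\chi,\lambda,w_0)>0$ such that $|u_0|_{C^2}\le\eps_0$ implies $\Tm<\infty$. Both $u(0,\cdot)$ and $w(0,\cdot)$ are unbounded on $[0,\Tm)$, while $u$ and $w$ remain bounded outside every neighborhood of the origin.
\end{theorem}

\begin{theorem}[Aggregation in infinite time]\label{thm:agg}
Let \textup{(A1)--(A4)} hold and let $1-\lambda<\chi\le\chi_c$. There is $\eps_0=\eps_0(d,R,\chi,\lambda,w_0)>0$ such that, for $|u_0|_{C^2}\le\eps_0$, the measures $u(t)\,\dd x$ converge weakly to $M\delta_0$ as $t\to\infty$. Moreover, $w(x,t)^{-\kappa}\asymp w(0,t)^{-\kappa}+|x|^2$, and for large $t$,
\[
w(0,t)\asymp t^{\frac{2}{2(1-\lambda)-d\kappa}}\quad\text{if }\chi<\chi_c,\qquad
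\log w(0,t)\asymp t\quad\text{if }\chi=\chi_c.
\]
\end{theorem}

In particular, the exponent in \eqref{growth} is optimal. Both theorems rest on the following statement, in which $h(t):=y(0,t)$.

\begin{proposition}[Persistence of the peak]\label{prop}
Let \textup{(A1)--(A4)} hold, let $\kappa>0$, and let $\nu>0$. If $|u_0|_{C^2}$ is small enough in terms of $d,R,\chi,\lambda,w_0$, and $\nu$, then
\[
h(t)+c|x|^{2+\nu}\le y(x,t)\le h(t)+C|x|^2\qquad\text{in }\Omega\times[0,\Tm).
\]
\end{proposition}

Its proof occupies the next three subsections.

\subsection{Radial formulation}
The solution is radial by uniqueness. Since $g(y)=k/y$, the system \eqref{eq:a}--\eqref{eq:y} is invariant when $a$ and $y$ are multiplied by the same positive constant. We may therefore assume that $y_0''(0)=1$. Let $\eps>0$ be a small number, to be fixed last, and suppose that $|a_0|_{C^2}\le\eps/2$. Until the end of the proof of Proposition~\ref{prop}, constants may depend on $d,k,R,y_0$, but not on $\eps$ or $t$.

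Equation \eqref{eq:a} can be written as $\partial_t(y^{-k}a)=\mathrm{div}(y^{-k}\nabla a)$. Thus
\[
U(r,t)=\int_0^r a\,y^{-k}\rho^{d-1}\,\dd\rho
\quad\text{satisfies}\quad
\partial_tU=r^{d-1}y^{-k}\partial_ra,\qquad 0\le U\le m:=U(R,0)\le C\eps.
\]
We introduce
\[
q=\frac{\partial_ry}{r},\qquad P=\frac{y^kU}{r^d},\qquad S=q+P.
\]
These functions extend continuously to $r=0$, where $P=a/d$. By \eqref{eq:y}, we have $\partial_tq=-\partial_ra/r=-r^{-d}y^k\partial_tU$. This gives the basic identity
\begin{equation}\label{eq:S}
\partial_tS=-kP\,\frac ay=kP\,\partial_t\log y.
\end{equation}
From $U\le m$, we get $P(r,t)+k\int_0^tPa/y\,\dd s\le m\,r^{-d}y_0^k$. With $q_0=q(\cdot,0)$, it follows that
\begin{equation}\label{crude}
|q(r,t)-q_0(r)|\le C\eps\,r^{-d}\qquad\text{for }0<r\le R.
\end{equation}
This controls the shape of $y$ away from the origin. Near the origin, we compare $q$ with $D(t):=S(0,t)$, which may tend to zero. We set $\omega=a(0,t)/h$. Then
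\begin{equation}\label{centre}
\frac{\dot h}{h}=-\omega,\qquad \dot D=-\frac kd\,a(0,t)\,\omega,\qquad 1\le D(0)\le1+\eps.
\end{equation}

\subsection{A continuity argument}
Since $(1-\sigma/d)(1+\sigma)/2<1$ on $[0,1]$, we can fix $\delta\in(0,\frac14]$ such that
\begin{equation}\label{delta}
(1+\delta)\Big(1-\frac\sigma d\Big)\Big(\frac{1+\sigma}2+\delta\Big)\le1-\delta\qquad\text{for all }\sigma\in[0,1].
\end{equation}
Since $q_0(r)=1+O(r^2)$, we can then fix $r_0\le\min\{R/2,\sqrt{y_0(0)}\}$ such that
\begin{equation}\label{r0}
|q_0(r)-1|\le\frac{\delta r}{4r_0}\qquad\text{for }r\le r_0.
\end{equation}
We define two small exponents, the radius $\Lambda$ of the peak, and a barrier $\bar a$ by
\[
\beta_0=\frac{k\eps}d,\qquad\beta=(1+\delta)\beta_0,\qquad
\Lambda^2=\frac{4h}{D},\qquad
\bar a(r,t)=\eps D(t)\Big(1+\frac{r^2}{\Lambda(t)^2}\Big)^\beta.
\]
Note that $r_0\le\Lambda(0)\le C$.

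Suppose that, on an interval $[0,t^*]\subset[0,\Tm)$, we have $D>0$ and
\begin{equation}\label{B1}
a\le\bar a\qquad\text{for }r\le r_0.
\end{equation}
Then $a(0,t)\le\eps D$, and \eqref{centre} gives
\begin{equation}\label{rates}
\omega\le\frac{4\eps}{\Lambda^2},\qquad
0\le-\frac{\dot D}D\le\beta_0\omega,\qquad
-\frac{\dd}{\dd t}\log\Lambda^2\ge(1-\beta_0)\omega.
\end{equation}
Hence $D\ge(h/h(0))^{\beta_0}$, and $\Lambda$ is strictly decreasing. For small $\eps$, we have $\beta(1-\beta_0)\ge\beta_0$, so $D\Lambda^{-2\beta}$ is non-decreasing.

For $r\le r_0$, let $t_r$ be the time at which $\Lambda=r$, with $t_r=\infty$ if there is no such time. We put
\[
D_r(t)=D(\min\{t,t_r\}).
\]
This is the value of $D$ when the radius of the peak equals $\max\{\Lambda(t),r\}$. The monotonicity of $D$ and $D\Lambda^{-2\beta}$ shows that, for $\rho\le r\le r_0$,
\begin{equation}\label{Dr}
\Big(\frac\rho r\Big)^{2\beta}D_r\le D_\rho\le D_r,\qquad
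\Big(\frac r{\Lambda(0)}\Big)^{2\beta}\le D_r\le\min\Big\{\frac{\bar a}\eps,\,1+\eps\Big\}.
\end{equation}
Our second hypothesis on $[0,t^*]$ is
\begin{equation}\label{B2}
|q-D_r|\le\delta D_r\qquad\text{for }r\le r_0.
\end{equation}
Both \eqref{B1} and \eqref{B2} hold strictly at $t=0$, and $D$ cannot reach zero while they hold. We show that, for small $\eps$, they hold strictly on $[0,t^*]$. By continuity, they then hold on $[0,\Tm)$.

\subsection{A priori estimates}
In this subsection, $t\le t^*$ and, except in the last step, $r\le r_0$.

\step{Estimates for $y$.}
By \eqref{B2}, $y$ is increasing in $r$. Integrating $\partial_ry=rq$ and using \eqref{Dr}, we find
\begin{equation}\label{y}
h+\frac14D_rr^2\le y\le h+\frac{1+\delta}2D_rr^2.
\end{equation}
Since $h=D\Lambda^2/4$, this implies
\begin{equation}\label{y2}
h\le y\le4h\quad\text{if }r\le\Lambda,\qquad
\tfrac14D_rr^2\le y\le D_rr^2\quad\text{if }r\ge\Lambda.
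\end{equation}

\step{Estimates for $a$.}
Let $\xi=\Lambda^2+r^2$ and $\sigma=r^2/\xi$. For $\beta\le\frac12$, we have
\[
\frac{\Delta\bar a}{\bar a}=\frac{\beta\,(2d-4(1-\beta)\sigma)}{\xi}\le\frac{2d\beta}{\xi}\Big(1-\frac\sigma d\Big).
\]
From \eqref{y} and $D\le D_r\le\bar a/\eps$, we get
\begin{equation}\label{y3}
y\le\frac{\bar a}\eps\Big(\frac{\Lambda^2}4+\frac{1+\delta}2r^2\Big)
\le\frac{\bar a\,\xi}{2\eps}\Big(\frac{1+\sigma}2+\delta\Big).
\end{equation}
We multiply these two bounds and use $d\beta=(1+\delta)k\eps$ and \eqref{delta}. This gives
\begin{equation}\label{space}
\Delta\bar a\le(1-\delta)\frac{k\bar a^2}{y}.
\end{equation}
For the time derivative, \eqref{rates} yields
\[
\frac{\partial_t\bar a}{\bar a}=\frac{\dot D}D-\beta\sigma\frac{\dd}{\dd t}\log\Lambda^2
\ge\beta_0\omega\big((1+\delta)(1-\beta_0)\sigma-1\big).
\]
If $\sigma\ge(1+\delta/2)^{-1}$, the right-hand side is non-negative for small $\eps$. Otherwise $\xi\le C\Lambda^2$, so $k\bar a/y\ge c\eps/\Lambda^2$ by \eqref{y3}, whereas $\beta_0\omega\le C\eps^2/\Lambda^2$. In both cases, $\partial_t\bar a>-\delta k\bar a^2/y$ for small $\eps$. Since $\partial_ry\,\partial_r\bar a\ge0$, we conclude that
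\[
\partial_t\bar a-\Delta\bar a+\frac ky\big(\nabla y\cdot\nabla\bar a+\bar a^2\big)>0.
\]
At $t=0$, we have $\bar a\ge\eps$. At $r=r_0$, \eqref{Dr} gives $\bar a\ge\eps(r_0/\Lambda(0))^{2\beta}>\eps/2$. Since $a\le\eps/2$ by \eqref{basic}, the comparison principle gives $a<\bar a$. Thus \eqref{B1} is strict.

Now fix $t_1\le t^*$. Since $y$ decreases in time, \eqref{space} shows that $\bar a(\cdot,t_1)$ is a stationary strict supersolution for $t\ge t_1$. Hence $a(\cdot,t)\le\bar a(\cdot,t_1)$ for $t\ge t_1$. The choice $t_1=\min\{t,t_r\}$ gives
\begin{equation}\label{a}
a(\rho,t)\le2\eps D_r(t)\qquad\text{for }\rho\le r.
\end{equation}

\step{Estimates for $P$.}
We claim that
\begin{equation}\label{P}
0\le P\le C\eps D_r.
\end{equation}
For $r\le\Lambda$, this follows from \eqref{y2} and \eqref{a}. Let $r\ge\Lambda$. If $k\ge d/2$, we use $U\le m$, \eqref{y2}, and $k\ge1$ to get
\[
P\le m\,D_r^k\,r^{2k-d}\le C\eps D_r.
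\]
If $k<d/2$, then \eqref{Dr}, \eqref{y}, and \eqref{y2} give $y(\rho,t)\ge\frac14(\rho/r)^{2+2\beta}y(r,t)$ for $\rho\le r$. Therefore, by \eqref{a},
\[
P\le2\eps D_r\,4^k\int_0^1s^{d-1-k(2+2\beta)}\,\dd s\le C\eps D_r
\]
for small $\eps$. This proves \eqref{P}.

\step{Estimates for $\nabla a$.}
Let $|x|\le\min\{\Lambda(t),r_0/2\}$ and $\ell=r_0\Lambda(t)/(2\Lambda(0))$, so that $\ell\asymp\Lambda(t)$. Let $Q=B_\ell(x)\times(t-\ell^2,t]$, cut off at time zero. On $Q$, we have $r\le\min\{2\Lambda(t),r_0\}$. By \eqref{rates}, $h$ and $D$ vary there by a factor $1+O(\eps)$. Hence \eqref{B1} and \eqref{B2} give
\[
a\le C\eps D(t),\qquad \frac{|\nabla y|}y\le\frac C{\Lambda(t)},\qquad \frac ay\le\frac C{\Lambda(t)^2}\qquad\text{in }Q.
\]
If $t<\ell^2$, then also $|a_0|_{C^2}\le\eps D(t)$. We apply \eqref{local} to \eqref{eq:a} and obtain
\begin{equation}\label{grad}
|\nabla a(x,t)|\le C\eps\,G(t),\qquad G:=D/\Lambda.
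\end{equation}

\step{Estimates for $q$.}
Let first $r\le r_0/2$ and $t\le t_r$, so that $r\le\Lambda(t)$. For $\rho\le r$, we have $|a(\rho,t)-a(0,t)|\le C\eps Gr$ by \eqref{grad}, and $1\le y(\rho,t)/h\le1+Cr^2/\Lambda^2$ by \eqref{y}. Together with \eqref{a}, this gives
\[
|P(r,t)-P(0,t)|\le C\eps Gr,\qquad
\Big|\frac{a(r,t)}{y(r,t)}-\omega\Big|\le\frac{C\eps Gr}h.
\]
We subtract \eqref{eq:S} at the origin from \eqref{eq:S} at $r$. Since $P(0,t)/h=\omega/d$, we get
\begin{equation}\label{diff}
|\partial_t(S(r,t)-D(t))|\le C\eps\,Gr\Big(\frac{a(r,t)}{y(r,t)}+\omega\Big)
=C\eps\,Gr\big(|\partial_t\log y(r,t)|+|\partial_t\log h|\big).
\end{equation}
By \eqref{rates}, we have $\dot G/G\ge(\frac12-\frac32\beta_0)\omega\ge\omega/4$. Thus, for $s\le t$, \eqref{y2} gives
\[
\frac{G(s)}{G(t)}\le\Big(\frac{h(t)}{h(s)}\Big)^{1/4}\le\Big(\frac{4y(r,t)}{y(r,s)}\Big)^{1/4}.
\]
As $h$ and $y(r,\cdot)$ are decreasing, the integral of the right-hand side of \eqref{diff} over $(0,t)$ is at most $C\eps\,G(t)r\le C\eps D(t)$.

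At the initial time, \eqref{r0} and $|a_0|_{C^2}\le\eps/2$ give $|S(r,0)-D(0)|\le\delta r/(4r_0)+C\eps r$. By \eqref{Dr},
\[
D(t)=D_r(t)\ge\frac r{r_0}\Big(\frac{r_0}{\Lambda(0)}\Big)^{2\beta}\ge\frac r{2r_0}.
\]
We conclude that
\begin{equation}\label{Sfinal}
|S-D_r|\le\Big(\frac\delta2+C\eps\Big)D_r
\end{equation}
for $t\le t_r$. For $t\ge t_r$, the function $D_r$ is constant in time. Then \eqref{eq:S}, \eqref{P}, and \eqref{y2} give
\[
0\le S(r,t_r)-S(r,t)\le C\eps D_r\log\frac{y(r,t_r)}{y(r,t)}\le C\eps D_r\log4.
\]
So \eqref{Sfinal} holds for all $t\le t^*$. Since $q=S-P$, it follows from \eqref{P} that \eqref{B2} is strict for $r\le r_0/2$ and small $\eps$.

For $r_0/2\le r\le r_0$, we have $|q-1|\le\delta/4+C\eps$ by \eqref{crude} and \eqref{r0}, and $|D_r-1|\le C\eps$ by \eqref{Dr}. Hence \eqref{B2} is strict there as well. This closes the continuity argument.

\step{Final estimate.}
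We take $\eps$ so small that also $2\beta\le\nu$. For $r\le r_0$, the bounds of Proposition~\ref{prop} follow from \eqref{y} and \eqref{Dr}. By (A4), there is $r_1\in(0,r_0)$ with $y_0(r_1)<\min_{[r_0,R]}y_0$. For $r\ge r_0$, \eqref{crude} gives
\[
\big|y(r,t)-y(r_1,t)-\big(y_0(r)-y_0(r_1)\big)\big|\le C\eps.
\]
Since $h\le y(r_1,t)\le h+C$, we obtain $h+c\le y(r,t)\le h+C$ for small $\eps$. This proves Proposition~\ref{prop}. \qed

\subsection{Blow-up in finite time}
We prove Theorem~\ref{thm:blowup}. Since $\chi>\chi_c\ge1-\lambda$, we have $\kappa>0$.

If $\lambda<1$, then by \eqref{threshold} we can choose $\nu>0$ with $(2+\nu)(k-1)<d$. Proposition~\ref{prop} gives $z\le C|x|^{-(2+\nu)(k-1)}$. If $\lambda=1$, we take $\nu=1$ and get $z\le C(1+|\log|x||)$. In both cases, $\int_\Omega z(t)\,\dd x$ is bounded from above on $[0,\Tm)$. Since $M>0$, \eqref{mass} forces $\Tm<\infty$.

The maximum of $w(t)$ is attained at the origin, so $w(0,t)\to\infty$ by Theorem~\ref{thm:local}. As $\partial_tz=u$ and $\Tm<\infty$, the function $u(0,\cdot)$ is unbounded too. Away from the origin, $w$ is bounded by Proposition~\ref{prop}, and so is $u=aw^\chi$ by \eqref{basic}. \qed

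\subsection{Aggregation in infinite time}
We prove Theorem~\ref{thm:agg}. Here $k\ge1+d/2$, and $\Tm=\infty$ by Theorem~\ref{thm:global}. We use the notation of the proof of Proposition~\ref{prop}, with $\nu=1$. Constants may now depend on $u_0$.

Let $t\ge r_0^2$, and consider the cylinder $Q$ used for \eqref{grad}, with $x=0$. On $Q$, we have $y\le Ch(t)$. Hence the bound $U\le m$ gives $\int_Qa\le C\ell^2h(t)^k$. The second estimate in \eqref{local} then shows that
\[
a(0,t)\le Ch^k\Lambda^{-d}\le Ch^{k-d/2}\le Ch.
\]
Since $D\ge ch^{\beta_0}$, \eqref{centre} yields $-\dot D/D\le Ch^{1-\beta_0}\omega=-Ch^{-\beta_0}\dot h$. The right-hand side is integrable in time. Thus $D\ge c>0$, and \eqref{y} improves Proposition~\ref{prop} to
\[
y(x,t)\asymp h(t)+|x|^2.
\]
This is the asserted profile of $w$. Inserting it into \eqref{mass}, we get
\[
1+t\asymp\int_0^R(h+r^2)^{1-k}r^{d-1}\,\dd r\asymp
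\begin{cases}h^{1+d/2-k},&\chi<\chi_c,\\1+\log(h(0)/h),&\chi=\chi_c.\end{cases}
\]
The growth rates follow, because $w(0,t)$ is a multiple of $h^{-1/\kappa}$ and $\kappa(k-1-d/2)=1-\lambda-d\kappa/2$.

Finally, fix $\rho>0$. On $\{|x|\ge\rho/2\}$, we have $y\asymp1$, and $\nabla y$ is bounded by \eqref{crude}. The local parabolic $L^p$ estimates, which hold up to the Neumann boundary \cite{LSU}, show that $a$ is uniformly H\"older continuous on $\{|x|\ge\rho\}\times[1,\infty)$. By \eqref{eq:y}, we have $\int_0^\infty a\,\dd t\le y_0$. Hence $a$, and with it $u$, tends to zero uniformly on $\{|x|\ge\rho\}$. Conservation of mass gives the convergence to $M\delta_0$. \qed

\section{Concluding Comments}\label{sec:end}

We have shown that $\chi_c=(1+2/d)(1-\lambda)$ is the exact threshold for finite-time blow-up in \eqref{model}, and that the critical value belongs to the global regime. For $\lambda<1$, the threshold says that $\theta=\chi/(1-\lambda)$ equals the Fujita exponent $1+2/d$. Inequality \eqref{sub} explains why: the accumulated density $z$ is a subsolution of a semilinear equation with power $\theta$, and its $L^1$ norm is known. Above the threshold, a small cell mass does not prevent blow-up.

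Global existence holds in every smooth bounded domain and without symmetry. Blow-up and aggregation have been proved only for radial data in a ball. We have not addressed their stability under non-radial perturbations, or the amount of mass that concentrates at a finite blow-up time.

\section*{Appendix: Local existence and a continuation criterion}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{theorem}[Local existence]\label{thm:local}
Under \textup{(A1)--(A3)}, problem \eqref{model} has a unique maximal classical solution, and \eqref{basic} holds. If $\Tm<\infty$, then $|w(t)|_{L^\infty}\to\infty$ as $t\to\Tm$.
\end{theorem}

\begin{proof}
Let $I$ be the open interval swept out by $y$ as $w$ runs through $(0,\infty)$. The function $g$ is smooth on $I$. On a bounded ball of $C([0,T];C^1(\overline\Omega))$, consider the map
\begin{equation}\label{mild}
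a\mapsto e^{t\Delta}a_0-\int_0^te^{(t-s)\Delta}\big[g(y)(\nabla y\cdot\nabla a+a^2)\big](s)\,\dd s,
\end{equation}
where $y$ is given by \eqref{eq:y}. The bracket is Lipschitz continuous in $a$ with values in $C([0,T];C(\overline\Omega))$. By \eqref{heat}, the map is a contraction of a sufficiently large ball for small $T$. This time depends only on $|a_0|_{C^1}$, $|y_0|_{C^1}$, and a compact subset of $I$ that contains the range of $y_0$.

The parabolic $L^p$ estimates make $a$ and $\nabla a$ H\"older continuous. The Schauder estimates \cite{LSU} then give $a\in C^{2+\alpha,1+\alpha/2}$, so the solution is classical. Every classical solution is a fixed point of \eqref{mild}, which gives uniqueness. The bounds in \eqref{basic} follow from the strong maximum principle and $g>0$. The boundary conditions in \eqref{basic} follow from \eqref{eq:y} and (A3).

Suppose that $T:=\Tm<\infty$ and that $|w(t)|_{L^\infty}$ does not tend to infinity. Since $w$ increases in time, it is then bounded, and $y$ stays in a compact subset of $I$. Integrating \eqref{eq:E} in time gives
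\[
|\Delta y(x,t)|\le C\Big(1+|\nabla y(x,t)|^2+\int_0^t|\nabla y(x,s)|^2\,\dd s\Big).
\]
Fix $p>d$ and let $N(t)=\sup_{s\le t}|y(s)|_{W^{2,p}}$. By \eqref{elliptic},
\[
N(t)\le C_1\Big(1+\sup_{s\le t}|\nabla y(s)|_{L^{2p}}^2\Big)\qquad\text{for }t<T.
\]
For $t_1\le s\le t$, \eqref{eq:y} and \eqref{basic} give $|y(s)-y(t_1)|_{L^\infty}\le|a_0|_{L^\infty}(T-t_1)$. The second inequality in \eqref{elliptic} therefore yields
\[
|\nabla y(s)|_{L^{2p}}^2\le2|\nabla y(t_1)|_{L^{2p}}^2+C_2(T-t_1)N(t).
\]
The constants $C_1$ and $C_2$ do not depend on $t_1$. Choosing $t_1$ with $C_1C_2(T-t_1)\le\frac12$, we see that $N$ is bounded on $[0,T)$. Hence $\nabla y$ is bounded. Then \eqref{mild}, \eqref{heat}, and the singular Gronwall inequality bound $|a(t)|_{C^1}$. The solution can thus be continued beyond $T$, which is a contradiction.
\end{proof}

\end{document}
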